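# Differences of Weber class invariants: prime ideal factorization and resultants for arbitrary pairs of discriminants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yui and Zagier conjectured factorization formulas for differences of Weber class invariants of discriminants $D_1\equiv D_2\equiv1\pmod 8$. Li and Yang computed the norm of such a difference for coprime fundamental discriminants. Li, Yang and Ye computed it when $D_1D_2$ is a square. We determine the valuation of each individual difference at each prime ideal, with no condition on common factors, conductors or fields. We deduce a closed formula for the resultant of any two distinct class polynomials in this family.

## 1. Introduction

Fix $s\mid24$ and put $s_2=\gcd(s,8)$. Call $D$ *admissible* if $D<0$, $D\equiv1\pmod8$ and $\gcd(D,s)=1$. Let $\mathrm{Ell}(D)$ be the set of the $h(D)$ isomorphism classes of elliptic curves over $\overline{\mathbb Q}\subset\mathbb C$ with endomorphism ring $\mathcal O_D$.

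Let $\mathfrak f(\tau)=q^{-1/48}\prod_{n\ge1}(1+q^{n-1/2})$ be Weber's function. Write $E\in\mathrm{Ell}(D)$ as $\mathbb C/(\mathbb Z\tau+\mathbb Z)$ with $\tau=(-b+\sqrt D)/2a$, where $[a,b,c]$ is a primitive positive form of discriminant $D$ with
$$16\mid a,\qquad16\mid c,\qquad 3\mid b\ \text{ if }3\mid s.\tag{1}$$
Put
$$\varphi(E)=\mathfrak f(\tau)^{24/s},\qquad P_D(X)=\prod_{E\in \mathrm{Ell}(D)}(X-\varphi(E))\in\mathbb Z[X].$$
Lemma 2.3 shows that this is well defined. If $3\nmid D$ we may always take $3\mid b$. The root of unity $\zeta_{48}^{b(a-c-ac^2)}$ in the definition of the Yui–Zagier invariant $f(\mathfrak a)$ [YZ] is then $1$, so $\varphi(E)=f(\mathfrak a)^{24/s}$.

### Previous results

The best results known to me assume $3\nmid D_1D_2$.

* Li and Yang [LY, Thm. 1.7] factor $\mathrm{Res}(P_{D_1},P_{D_2})$ for coprime fundamental $D_1,D_2$. The case $s=1$ is due to Roskam [Ro] and Yang–Yin [YY]. Tsai and Ye [TY] recently reproved that case algebraically.
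* Li, Yang and Ye [LYY, Thm. 4.1] assume that $D_1D_2$ is a square, and factor the norm of $\varphi(E_1)-\varphi(E_2)$ to the quadratic field. They deduce the Yui–Zagier discriminant conjecture [LYY, Thms. 1.4, 4.3]. They also compute the resultant when $D_i=D_0t_i^2$, with $D_0$ fundamental and $t_1,t_2$ coprime and free of split primes [LYY, Thm. 4.5].

These results omit discriminants that have a common factor and belong to different fields. They also concern only norms. Yui and Zagier conjectured a finer factorization in the Hilbert class field, and Li and Yang single this out as a further problem in the last remark of the introduction to [LY].

### The valuation at every prime ideal

Let $A$ be an elliptic curve over an algebraically closed field of characteristic $\ell\ne2$. Put $(s',\delta)=(s/3,1)$ if $\ell=3$ and $3\mid s$, and $(s',\delta)=(s,0)$ otherwise. Let $D_1,D_2$ be admissible, and suppose
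$$\alpha_i^2=D_i,\qquad(1+\alpha_i)/2\in\mathrm{End}(A)\qquad(i=1,2).\tag{2}$$
Write $\alpha_1\alpha_2=x+4w$ and $\alpha_2\alpha_1=x-4w$. Taking the trace of $(1+\alpha_1)(1+\alpha_2)/4$ shows that $x$ is an odd integer. The element $w\in\mathrm{End}(A)\otimes\mathbb Q$ anticommutes with both $\alpha_i$, and
$$w^2=-M,\qquad M=(D_1D_2-x^2)/16.$$
Call $(\alpha_1,\alpha_2)$ **compatible** if $w=0$, or if $w$ is a positive integer $k$ times a primitive endomorphism and
$$k\left(M/k^2+5(D_1+D_2-1)\right)\equiv0\pmod{s'}.\tag{3}$$

Let $v$ be a valuation of $\overline{\mathbb Q}$ with $v(\ell)=1$, and let $\bar E$ denote reduction at $v$. An isomorphism $u:\bar E_1\to\bar E_2$ gives the pair $\alpha_1=\sqrt{D_1}$, $\alpha_2=u^{-1}\sqrt{D_2}\,u$ on $\bar E_1$. We call $u$ compatible if this pair is. For odd $\ell$, put
$$e(D)=\begin{cases}1&v(D)=0,\\2\ell^r&v(D)=2r+1,\\ \ell^{r-1}(\ell-1)&v(D)=2r>0,\ \ell\text{ split in }\mathbb Q(\sqrt D),\\ \ell^{r-1}(\ell+1)&v(D)=2r>0,\ \ell\text{ inert in }\mathbb Q(\sqrt D).\end{cases}$$

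**Theorem A.** *Let $D_1,D_2$ be any admissible discriminants, and let $E_i\in\mathrm{Ell}(D_i)$ be non-isomorphic. If $\ell=2$, then $v(\varphi(E_1)-\varphi(E_2))=0$. If $\ell$ is odd, then*
$$v(\varphi(E_1)-\varphi(E_2))=\frac12\sum_{u\text{ compatible}}\left(\lambda(u)-\frac\delta2\right).$$
*With $e=\max(e(D_1),e(D_2))$ and $O_i=\mathcal O_{D_i}\otimes\mathbb Z_\ell$, the weight $\lambda(u)$ is as follows.*

1. *If $\ell\nmid D_1D_2$, then $M\neq0$ and $\lambda(u)=(v(M)+1)/2$.*
2. *If $O_1\not\cong O_2$, then $\lambda(u)=1/e$.*
3. *Otherwise there is an isomorphism $\psi:E_1[\ell^\infty]\to E_2[\ell^\infty]$ over the $v$-adic integers. Put $g=\bar\psi^{-1}u$. Let $J$ be the radical of $\mathrm{End}(\bar E_1)\otimes\mathbb Z_\ell$, and let $m$ be maximal with $g\in O_1+J^m$. Then*
$$\lambda(u)=\frac{\ell^m}e\quad(\bar E_1\text{ ordinary}),\qquad\lambda(u)=\sum_{i=0}^m\min\left(\frac{\ell^{\lfloor i/2\rfloor}}e,\frac12\right)\quad(\bar E_1\text{ supersingular}).$$

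Theorem A removes the hypothesis that $D_1D_2$ is a square from [LYY, Thm. 4.1]. It treats each factor of the product considered there separately. It also allows $3\mid D_1D_2$ when $s\mid8$.

### All resultants

Let $d_1,d_2$ be admissible, and let $x$ be an integer such that $M=(d_1d_2-x^2)/16$ is a positive integer. Put
$$n_2=\#\{0\le i\le v_2(M):\ 2^{-i}M+5\cdot2^i\equiv0\pmod{s_2}\}.$$
For an odd prime $p$, diagonalize $d_1X^2+2xXY+d_2Y^2$ over $\mathbb Z_p$ as $\varepsilon p^aX^2+\varepsilon'p^bY^2$, with units $\varepsilon,\varepsilon'$ and $a\le b$. Thus $a=v_p(\gcd(d_1,x,d_2))$ and $a+b=v_p(M)$. Let $r=\lfloor a/2\rfloor$. If $p\nmid s$, put
$$n_p=cp^r+2\,\frac{p^r-1}{p-1},\qquad c=\begin{cases}2&a\text{ odd},\\b-a+1&a\text{ even},\ \varepsilon\text{ a square},\\1&a\text{ even},\ \varepsilon\text{ a non-square},\end{cases}$$
$$\nu_p=\sum_{0\le i<a/2}(a+b-4i)p^i+\begin{cases}\frac12(b-a+1)p^r&a\text{ even},\\0&a\text{ odd}.\end{cases}\tag{4}$$
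If $3\mid s$, put $\nu_3=v_3(M)/2$ and define $n_3$ as follows:

* if $d_1\equiv d_2\equiv1\pmod3$, then $n_3=|v_3(M)-1|$;
* otherwise $n_3$ is $1$ or $0$ according as $M\equiv d_1+d_2-1\pmod3$ or not.

If exactly one prime $\ell$ has Hilbert symbol $(d_1,-M)_\ell=-1$, put
$$F(d_1,x,d_2)=\ell^{\,\nu_\ell\prod_{p\ne\ell}n_p}.$$
This $\ell$ is odd, because $d_1$ is a 2-adic square. In all other cases put $F=1$.

**Theorem B.** *For all admissible $D_1,D_2$ with $|D_1|<|D_2|$,*
$$|\mathrm{Res}(P_{D_1},P_{D_2})|=C\prod_{\substack{0<x<\sqrt{D_1D_2}\\x^2\equiv D_1D_2\ (16)}}\ \prod_{\substack{t_1,t_2\ge1\\t_i^2\mid D_i,\ t_1t_2\mid x}}F\!\left(\frac{D_1}{t_1^2},\frac x{t_1t_2},\frac{D_2}{t_2^2}\right)^{\mu(t_1)\mu(t_2)}.$$
*Here $C=\ell^{h(D_1)}$ if $D_2/D_1$ is an even power of a prime $\ell$, and $C=1$ otherwise.*

**Example.** The pair $(D_1,D_2)=(-15,-63)$ is covered by neither earlier result. The values $x=1,7,9,15,17,23,25$ give $M=59,56,54,45,41,26,20$.

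For $s=8$ only $x=1$ contributes, and Theorem B gives $59$. Indeed $P_{-15}=X^2+X-1$ and $P_{-63}=X^4+X^3-8X+1$ have resultant $-59$.

For $s=2$ the seven contributions are $59,\ 7^2,\ 1,\ 5^2/5,\ 41,\ 1,\ 5$. Their product $5^2\cdot7^2\cdot41\cdot59$ agrees with the resultant computed from the fourth powers of the roots.

### One quadratic field

When $D_1D_2$ is a square and $\ell$ is non-split, Proposition 6.1 turns Theorem A into a sum over the solutions of an explicit norm equation, for arbitrary conductors. For a prime discriminant, the setting of [LYY, Thm. 1.4], the result is as follows. Write $\varphi(\mathcal A)=\varphi(\mathbb C/\mathfrak a)$ for an ideal class $\mathcal A=[\mathfrak a]$.

**Theorem C.** *Let $D$ be admissible with $|D|$ prime. Let $H$ be the Hilbert class field of $K=\mathbb Q(\sqrt D)$. For each non-split $\ell$ there is a bijection $\mathfrak P\mapsto c(\mathfrak P)$ from the primes of $H$ above $\ell$ to $\mathrm{Cl}(K)$ with the following property. Let $\mathcal A_1\ne\mathcal A_2$ and $\Delta=\varphi(\mathcal A_1)-\varphi(\mathcal A_2)$.*

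*If $\ell=|D|$, then $\mathrm{ord}_{\mathfrak P}\Delta$ is $1$ when $\mathcal A_1\mathcal A_2=c(\mathfrak P)$, and $0$ otherwise.*

*If $\ell$ is inert, then*
$$\mathrm{ord}_{\mathfrak P}\Delta=\sum_{(\mathfrak b,\mathfrak c)}\left(1+\mathrm{ord}_\ell\,\mathfrak c-\frac\delta2\right).$$
*The sum is over pairs of nonzero integral ideals such that*

* $\mathrm N\mathfrak b+\ell\,\mathrm N\mathfrak c=|D|$, $\ [\mathfrak b]=\mathcal A_1\mathcal A_2^{-1}$, $\ [\mathfrak c]=c(\mathfrak P)(\mathcal A_1\mathcal A_2)^{-1}$;
* *$\mathfrak{bc}=2k\mathfrak n$, with $k$ a positive integer, $\mathfrak n$ integral and primitive, and $k(\ell\,\mathrm N\mathfrak n+5(2D-1))\equiv0\pmod{s'}$.*

*No prime above a split $\ell$ divides $\Delta$.*

Summing over $\mathfrak P$ removes the condition on $[\mathfrak c]$ and gives back the ideal count of [LYY, Thm. 1.4].

### Method

We follow the algebraic method of Gross and Zagier [GZ] for the $j$-function, which Dorman [Do] and Lauter–Viray [LV] extended. The combination of Gross–Keating lengths with local lattice counts is familiar from [GK, KR, KRY]. The element $w$ appears for $s=1$ in [TY], and Lemma 2.1 is a computation of the kind in Gee [Ge]. The main new step is Lemma 2.2, which shows that the whole level-48 condition is the single congruence (3) on the commutator $w$.

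## 2. The level structure

We use the following standard facts [Cox, §12], [La, Ch. 6], [KM]. Put $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\zeta=e^{2\pi i/48}$. The three Weber functions have level 48 and satisfy
$$(\mathfrak f,\mathfrak f_1,\mathfrak f_2)\circ T=(\zeta^{-1}\mathfrak f_1,\zeta^{-1}\mathfrak f,\zeta^2\mathfrak f_2),\qquad(\mathfrak f,\mathfrak f_1,\mathfrak f_2)\circ S=(\mathfrak f,\mathfrak f_2,\mathfrak f_1).\tag{5}$$
The functions $\mathfrak f^{24},-\mathfrak f_1^{24},-\mathfrak f_2^{24}$ are the roots of
$$(X-16)^3=jX.\tag{6}$$

For $n\ge3$, let $Y(n)$ be the smooth $\mathbb Z[1/n]$-scheme classifying elliptic curves with a basis $(P,Q)$ of the $n$-torsion. It is finite over the $j$-line. Its function field consists of the modular functions of level $n$ with coefficients in $\mathbb Q(\zeta_n)$. The point $\tau$ corresponds to $(\mathbb C/(\mathbb Z\tau+\mathbb Z),\tau/n,1/n)$.

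The Galois group of this field over $\mathbb Q(j)$ is $\mathrm{GL}_2(\mathbb Z/n)/\pm1$, acting on the column $(P,Q)^t$. On functions, $\mathrm{SL}_2$ acts by substitution and $\mathrm{diag}(1,d)$ acts on Fourier coefficients.

We also write $\varphi$ for the function $\mathfrak f^{24/s}$. Let $G\subset\mathrm{GL}_2(\mathbb Z/16)$ be the 2-group of matrices congruent to $1$ or $S$ modulo 2.

**Lemma 2.1.** *The stabilizer of $\varphi$ in $\mathrm{GL}_2(\mathbb Z/16)\times\mathrm{GL}_2(\mathbb F_3)$ is a product $\Gamma_2\times\Gamma_3$.*

*(a) The group $\Gamma_2$ lies in $G$ and contains $S$ and all diagonal matrices. It contains $\left(\begin{smallmatrix}1&2\beta\\2\gamma&1\end{smallmatrix}\right)$ if and only if $\gamma\equiv5\beta\pmod{s_2}$.*

*(b) If $3\nmid s$, then $\Gamma_3=\mathrm{GL}_2(\mathbb F_3)$. If $3\mid s$, then $\Gamma_3$ is the stabilizer of the line $\mathbb F_3S$ under conjugation.*

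*Proof.* By (5), the stabilizer of $\mathfrak f^{24}$ is $G\times\mathrm{GL}_2(\mathbb F_3)$. Its determinant-one subgroup acts on $\mathfrak f$ by a character $\chi$ with values in $\mu_{24}$. We have $\chi(S)=1$ and $\chi(T^2)=\zeta^{-2}$.

Let $\chi_2,\chi_3$ be the restrictions of $\chi$ to the two factors. Then $\chi_2$ takes values in $\mu_8$. The character $\chi_3$ takes values in $\mu_3$, because the commutator subgroup $Q_8$ of $\mathrm{SL}_2(\mathbb F_3)$ has index 3. Hence $\chi_2(S)=1$, the value $\chi_2(T^2)$ has order 8, and $\ker\chi_3=Q_8$.

Write $g=\mathrm{diag}(1,\det g)\,g_0$. Since $\mathfrak f$ has rational coefficients, $\mathfrak f^g=\chi(g_0)\mathfrak f$. This gives the product decomposition, and (b) when $3\nmid s$. When $3\mid s$ it gives $\Gamma_3=\langle\mathrm{diag}(1,-1)\rangle Q_8$. This subgroup has index 3 and stabilizes $\mathbb F_3S$, while $T$ does not stabilize that line. This proves (b).

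If $ad\equiv1\pmod{48}$, then $T^aST^dST^aS\equiv-\mathrm{diag}(a,d)$. By (5), this matrix multiplies $\mathfrak f$ by $\zeta^{2(d-a)}$, which is $1$ because $a\equiv d\pmod{24}$. So all diagonal matrices fix $\mathfrak f$.

For the last matrix in (a), put $d=1-4\beta\gamma$. Then $g_0=ST^{-2\gamma/d}S^{-1}T^{2\beta}$, so $\chi_2(g_0)=\chi_2(T^2)^{\beta-\gamma/d}$. Membership in $\Gamma_2$ therefore means $\gamma\equiv\beta-4\beta^2\gamma\pmod{s_2}$. If $s_2>1$, both this congruence and the stated one force $\beta\equiv\gamma\pmod2$. In that case $\beta-4\beta^2\gamma\equiv5\beta\pmod8$. ∎

Put $N=48$ if $3\mid s$ and $N=16$ otherwise. By the lemma, $\varphi$ has level $N$. Let $\Gamma\subset\mathrm{GL}_2(\mathbb Z/N)$ be its stabilizer. By (6), $\varphi$ is a unit on $Y(N)$ and $j$ is a Laurent polynomial in $\varphi$. Hence
$$\varphi:Y(N)\to\mathbb G_m\ \text{ is finite, and over }\mathbb Q\text{ it is the quotient by }\Gamma/\pm1.\tag{7}$$

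Let $\alpha$ be as in (2), with $N$ invertible in the base field. Call a basis of $A[N]$ *$\alpha$-adapted* if $(1+\alpha)/2$ is diagonal on its 2-part and, when $3\mid s$, $\alpha$ is antidiagonal on its 3-part.

Adapted bases exist. At 2 we have $\mathbb Z_2[(1+\alpha)/2]\cong\mathbb Z_2\times\mathbb Z_2$, and the permitted 2-parts are the reductions of eigenbases of $T_2A$. At 3 take $(P,\alpha P)$, where $P$ is not an eigenvector.

**Lemma 2.2.** *Let $N$ be invertible in the base field. Let $g$ carry an $\alpha_1$-adapted basis to an $\alpha_2$-adapted basis. Then $g\in\Gamma$ if and only if $(\alpha_1,\alpha_2)$ is compatible.*

*Proof.* The element $w$ is automatically integral away from 2. Squares of $p$-adic units are $1$ modulo 8 for $p=2$, and $1$ modulo 3 for $p=3$. So in testing the $p$-part of (3), we may replace $k$ by any element of $\mathbb Z_p$ with the same valuation. Compatibility is thus a condition on $T_2A$ together with, if $3\mid s$, a condition on $T_3A$.

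*At 2.* Use eigenbases of $T_2A$ and write $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. Put $\theta=\mathrm{diag}(1,-1)$. Up to unit scalars, the matrices of $\alpha_1$ and $\alpha_2$ are $\theta$ and $g^{-1}\theta g$. So the matrix of $w$ is
$$\frac\eta2\begin{pmatrix}0&bd\\ac&0\end{pmatrix},\qquad\eta\in\mathbb Z_2^\times.$$
This is integral exactly when $g\bmod 16$ lies in $G$.

Suppose it does. Rescaling and interchanging the vectors of the second basis does not affect membership in $\Gamma_2$. We may therefore take $g=\left(\begin{smallmatrix}1&2\beta\\2\gamma&1\end{smallmatrix}\right)$. Then $w=\eta\left(\begin{smallmatrix}0&\beta\\\gamma&0\end{smallmatrix}\right)$ and $M=-\eta^2\beta\gamma$.

If $w=0$, then $g=1$. Otherwise take for $k$ whichever of $\beta,\gamma$ has smaller valuation. Since $D_1+D_2-1\equiv1\pmod8$, the 2-part of (3) becomes $5\beta-\gamma\equiv0$ or $5\gamma-\beta\equiv0\pmod{s_2}$, respectively. These two congruences are equivalent, and Lemma 2.1(a) applies.

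*At 3, when $3\mid s$.* The trace-zero endomorphisms of $A[3]$ have a basis of three anticommuting elements of $Q_8$, each with square $-1$. An element with coordinates $(y_1,y_2,y_3)$ has square $-\sum y_i^2$. If its square is $-1$, exactly one coordinate is nonzero. If its square is $1$, exactly one coordinate is zero. Call the corresponding coordinate line its *axis*.

The axis is equivariant under conjugation, and every invertible antidiagonal matrix has axis $\mathbb F_3S$. Hence $g\in\Gamma_3$ exactly when $\alpha_1$ and $\alpha_2$ have the same axis. Modulo 3, the integer $-x$ is the dot product of their coordinate vectors, and $M\equiv D_1D_2-x^2$. There are three cases.

* If $D_1\equiv D_2\equiv-1$, the axes agree exactly when $\alpha_2\equiv\pm\alpha_1$. This is equivalent to $M\equiv0$.
* If $D_1\not\equiv D_2$, they agree exactly when $x\equiv0$, that is, $M\equiv-1$.
* If $D_1\equiv D_2\equiv1$, they agree exactly when $\alpha_2\equiv\pm\alpha_1$ or $x\equiv0$. The latter means $M\equiv1$.

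Also $\alpha_2\equiv\pm\alpha_1$ is equivalent to $3\mid w$. So in all cases the condition is that $3\mid w$ or $M\equiv D_1+D_2-1\pmod3$. This is the 3-part of compatibility. ∎

**Lemma 2.3.** *Forms satisfying (1) exist, and $\varphi(E)$ does not depend on the form chosen. It is a unit, and $\varphi(E)^\sigma=\varphi(E^\sigma)$ for all $\sigma\in\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$.*

*Proof.* We have $\sqrt D=2a\tau+b$ and $a\tau^2=-b\tau-c$. So (1) says exactly that $(\tau/N,1/N)$ is $\sqrt D$-adapted. Any adapted basis takes this shape after its second vector is rescaled, because $\mathrm{SL}_2(\mathbb Z)\to\mathrm{SL}_2(\mathbb Z/N)$ is onto.

Lemma 2.2 with $\alpha_1=\alpha_2$ shows that $\varphi$ has the same value on all adapted bases. Equivariance follows because $\varphi$ is defined over $\mathbb Q$.

The roots of (6) at $\tau$ are the numbers $-2^{12}\Delta(L')/\Delta(L)$, where $\Delta$ is the modular discriminant and $L'$ runs over the sublattices of index 2 in $L=\mathbb Z\tau+\mathbb Z$. Their product is $2^{12}$. Write $2\mathcal O_D=\mathfrak q\bar{\mathfrak q}$. Since $a$ and $c$ are even, $\mathfrak f_1$ and $\mathfrak f_2$ correspond to the sublattices $\mathfrak qL$ and $\bar{\mathfrak q}L$, in some order. The number $2^{12}\Delta(\mathfrak qL)/\Delta(L)$ generates $\bar{\mathfrak q}^{12}$ [La, Ch. 12, §2], and likewise with $\mathfrak q$ and $\bar{\mathfrak q}$ interchanged. So the remaining root $\mathfrak f(\tau)^{24}$ is a unit. ∎

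## 3. Quoted results from deformation theory

Let $\ell$ be odd and $W=W(\overline{\mathbb F}_\ell)$. An elliptic curve $A/\overline{\mathbb F}_\ell$ has universal deformation ring $W[[z]]$. By the Serre–Tate theorem this is also the deformation ring of $A[\ell^\infty]$. For $\alpha\in\mathrm{End}(A)$ with $\alpha^2=D<0$, let $Z(\alpha)$ be the locus where $\alpha$ lifts. Put $Z(\alpha)=0$ if $\alpha$ is not an endomorphism.

**(D1)** The locus $Z(\alpha)$ is a divisor. The divisor $Z^*(\alpha)=Z(\alpha)-Z(\alpha/\ell)$ is cut out by a distinguished polynomial of degree $e(D)$, which is Eisenstein if $e(D)>1$. Its roots are the lifts of $A$ to which $\alpha$ lifts but $\alpha/\ell$ does not.

For supersingular $A$ see [Gr, §5], [GK, §5] and [KRY, §7.7]. For ordinary $A$ and $v(D)=2r$, the equation of $Z(\alpha)$ is $q^{\ell^r}=1$ in the Serre–Tate parameter $q$ [Ka].

**(D2)** Suppose $\alpha_1,\alpha_2$ do not commute, $\alpha_i^2=d_i$, and $\alpha_1\alpha_2+\alpha_2\alpha_1=2x$. Then $Z(\alpha_1)\cdot Z(\alpha_2)$ is the right side of (4) with $p=\ell$. This is [GK, Prop. 5.4] applied to $(1,\alpha_1,\alpha_2)$, whose invariants are $(0,a,b)$.

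**(D3)** Let $A$ be supersingular, and let $J$ be the radical of $\mathrm{End}(A[\ell^\infty])$. Take a lift in $Z^*(\alpha)$. Put $O=\mathbb Z_\ell[\alpha]$ and $e=e(D)$. An element of $(O+J^m)\setminus(O+J^{m+1})$ lifts modulo the $n$-th power of the maximal ideal of the ring of definition of the lift, and no further, where
$$n=\sum_{i=0}^m\min(\ell^{\lfloor i/2\rfloor},e/2).$$
This is Keating's theorem [Vo, Thm. 2.1], with its cases written as one sum.

## 4. Proof of Theorem A

Write $\varphi_i=\varphi(E_i)$. By (6), $\varphi_1\ne\varphi_2$.

**The prime 2.** If $v(\varphi_1-\varphi_2)>0$, then $\bar E_1\cong\bar E_2$ by (6) and Lemma 2.3. The reductions are ordinary. The idempotents of $\mathcal O_{D_i}\otimes\mathbb Z_2$ split $E_i[2^\infty]$, so each $E_i$ is the canonical lift of its reduction. Thus $E_1\cong E_2$, a contradiction.

Now let $\ell$ be odd. An isomorphism $u$ makes $E_1$ and $E_2$ into two distinct lifts $z_1,z_2$ of $\bar E_1$, with $z_i\in Z^*(\alpha_i)$. Define $\lambda(u)=v(z_1-z_2)$. We first show that this has the stated values.

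**Case 1.** Here $Z(\alpha_i)$ is the single point $z_i$. If the $\alpha_i$ commuted, they would differ by a factor in $\mathbb Z_\ell^\times$, giving $z_1=z_2$. So they do not commute, and (D2) with $a=0$ gives the value.

**Case 2.** The prime $\ell$ splits in both fields or in neither, since the reductions are isomorphic. So if $v(D_1)\ne v(D_2)$, then $e(D_1)\ne e(D_2)$. By (D1), one $z_i$ then has valuation $1/e$ and the other has larger valuation.

Otherwise $v(D_1)=v(D_2)=a=2r+1$, and $D_1D_2/\ell^{2a}$ is a non-square unit. The element $\alpha_1\alpha_2/\ell^a$ is a unit in the local division algebra. Hence $v(x)\ge a$, and so $v(M)=2a$. Writing $\nu(a,b)$ for (4), we obtain from (D2)
$$Z^*(\alpha_1)\cdot Z^*(\alpha_2)=\nu(a,a)-2\nu(a-2,a)+\nu(a-2,a-2)=2\ell^r=e.$$
The terms involving $a-2$ are absent if $a=1$. The left side is a sum of $e^2$ valuations of differences of roots, each at least $1/e$. So each equals $1/e$.

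**Case 3.** We first construct $\psi$. In the ordinary case, both Serre–Tate parameters are primitive $\ell^r$-th roots of unity. The group $\mathrm{Aut}(\bar E_1[\ell^\infty])$ permutes these transitively. In the supersingular case, both formal groups are quotients of the same Lubin–Tate group, given by lattices with the same multiplier ring [Gr, §5]. Such lattices are homothetic. So $\psi$ exists in both cases.

Now $u$ lifts modulo an ideal exactly when $g$ does. In particular $g\notin O_1$, so $m$ is finite. The supersingular formula is (D3).

In the ordinary case $g=(g_1,g_2)\in(\mathbb Z_\ell^\times)^2$ and $m=v(g_1-g_2)<r$. With $q$ the parameter of $E_1$, we get $\lambda(u)=v(q^{g_1-g_2}-1)=\ell^m/e$.

**The formula when $\delta=0$.** Here $\ell\nmid N$. Adapted bases give sections $y_1,y_2$ of $Y(N)$ over a finite extension of $W$. By (7), the divisor of $\varphi-\varphi_2$ has no vertical component and equals $\sum_{h\in\Gamma/\pm1}hy_2$. Pulling back along $y_1$ gives
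$$v(\varphi_1-\varphi_2)=\sum_{h\in\Gamma/\pm1}(y_1\cdot hy_2),$$
with intersection numbers normalized by $v$.

The sections $y_1$ and $hy_2$ meet exactly when an isomorphism $u:\bar E_1\to\bar E_2$ matches their bases. Such a $u$ is unique, and it determines $h$. The completed local ring of $Y(N)_W$ is the deformation ring, so the intersection number is $\lambda(u)$. By Lemma 2.2, the $u$ that occur are exactly the compatible ones. Passing from $\Gamma/\pm1$ to $\Gamma$ gives the factor $\frac12$.

**The formula when $\delta=1$.** Here $\ell=3\nmid D_1D_2$. The previous case, applied to $s'$, gives
$$v(\varphi_1^3-\varphi_2^3)=\frac12\sum_{u\text{ compatible}}\lambda(u).$$
If the sum is empty, we are done. Otherwise $v(\varphi_1-\varphi_2)>0$, because cubing is injective in characteristic 3. The units $\varphi_i\in\mathbb Q(j(E_i))$ lie in fields unramified at 3, so this valuation is at least 1. The identity
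$$\varphi_1^3-\varphi_2^3=(\varphi_1-\varphi_2)\left((\varphi_1-\varphi_2)^2+3\varphi_1\varphi_2\right)$$
then gives $v(\varphi_1-\varphi_2)=v(\varphi_1^3-\varphi_2^3)-1$. It remains to show that there are exactly four compatible $u$.

They form a torsor under the group of automorphisms of $\bar E_1$ whose matrices in the adapted basis lie in $\Gamma_2$. By Case 1, $\bar E_1$ is supersingular, so it is the curve $Y^2=X^3-X$. Its 12 automorphisms induce all permutations of the points of order 2. Hence exactly four have matrix $h\in G$.

For such an $h$ we have $(\mathfrak f^3)^h=\kappa\mathfrak f^3$ on $Y(16)$, with $\kappa\in\mu_8$. Since $h$ fixes the point of $Y(16)$ given by $\bar E_1$ and its basis, $\kappa$ reduces to $1$ in characteristic 3. So $\kappa=1$ and $h\in\Gamma_2$. ∎

## 5. Proof of Theorem B

Both sides are prime to 2, so fix an odd prime $\ell$. A *triple* will mean $(A,\alpha_1,\alpha_2)$ over $\overline{\mathbb F}_\ell$, with $(\alpha_1,\alpha_2)$ a compatible pair as in (2). Its *type* is $(\alpha_1^2,x,\alpha_2^2)$.

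**Lemma 5.1.** *Let $M=(d_1d_2-x^2)/16$ be a positive integer. Let $B$ be the quaternion algebra $(d_1,-M)_{\mathbb Q}$. The number of isomorphism classes of triples of type $(d_1,x,d_2)$ is $2\prod_{p\ne\ell}n_p$ if $B$ is ramified exactly at $\ell$ and $\infty$, and $0$ otherwise.*

*Proof.* In such a triple, $\alpha_1$ and $w$ identify $\mathrm{End}(A)\otimes\mathbb Q$ with $B$. So the ramification condition is necessary. Assume it, and fix a supersingular $A_0$ with $\mathrm{End}(A_0)\otimes\mathbb Q=B$.

All supersingular curves are isogenous. By Skolem–Noether, curves $A$ with an identification $\mathrm{End}(A)\otimes\mathbb Q=B$ therefore correspond to quasi-isogenies $A\to A_0$ modulo $\mathbb Q^\times$. A quasi-isogeny is given by lattices in $V_pA_0$ for $p\ne\ell$, almost all equal to $T_pA_0$, together with the $\ell$-adic valuation of its degree. Modulo $\mathbb Q^\times$, these data become homothety classes of lattices and a parity. The parity gives the factor 2.

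There is no condition at $\ell$, since $\mathrm{End}(A)\otimes\mathbb Z_\ell$ contains every integral element. So it suffices to show that, for $p\ne\ell$, exactly $n_p$ lattice classes satisfy the conditions at $p$.

*The prime 2.* Diagonalize $\alpha_1$. Then $w$ is antidiagonal. The lattice classes stable under $(1+\alpha_1)/2$ and $w$ are indexed by $0\le i\le v_2(M)$. On the $i$-th lattice, $w$ has entries $\beta=2^i$ and $\gamma=-2^{-i}M$. These lattices are also stable under $(1+\alpha_2)/2$, because $\alpha_2=(x/d_1)\alpha_1+4\alpha_1^{-1}w$ and $x$ is odd. As in Lemma 2.2, the 2-part of (3) is $5\beta-\gamma\equiv0\pmod{s_2}$. This gives $n_2$.

*Odd $p\nmid s$.* Choose anticommuting generators $\beta_1,\beta_2$ of $\mathbb Z_p\alpha_1+\mathbb Z_p\alpha_2$ with squares $\varepsilon p^a$ and $\varepsilon'p^b$. For $\beta$ of trace zero with $\beta^2\in\mathbb Z_p$, let $\mathcal T(\beta)$ be the subtree of $\beta$-stable vertices in the Bruhat–Tits tree. We must count $\mathcal T(\beta_1)\cap\mathcal T(\beta_2)$. This set is nonempty, since $\beta_1$ and $\beta_2$ generate an order.

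If $a\le1$, it is a path with $c$ vertices:

* If $a=0$ and $\varepsilon$ is a non-square, then $\mathcal T(\beta_1)$ is a single vertex.
* If $a=0$ and $\varepsilon$ is a square, diagonalizing $\beta_1$ as above gives $b+1$ consecutive vertices.
* If $a=1$, then $\mathcal T(\beta_1)$ consists of two adjacent vertices, interchanged by $\beta_1$. One of them is $\beta_2$-stable. By anticommutation, so is the other.

Next, $\mathcal T(p\beta)$ is the 1-neighbourhood of $\mathcal T(\beta)$. Indeed, a neighbour of a $\beta$-stable lattice is $p\beta$-stable. Conversely, suppose $L$ is stable under $p\beta$ but not under $\beta$. Then $p\beta$ is a nonzero nilpotent on $L/pL$, so $L+\beta L$ is a $\beta$-stable neighbour of $L$.

If two subtrees meet, the distance from a vertex to their intersection is the larger of its distances to each of them. So in general our set is the $r$-neighbourhood of $\mathcal T(p^{-r}\beta_1)\cap\mathcal T(p^{-r}\beta_2)$, which is a path with $c$ vertices. Its size is
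$$c+((p-1)c+2)\frac{p^r-1}{p-1}=n_p.$$

*The prime 3, when $3\mid s$ and $\ell\neq3$.* The extra condition is that $3\mid w$ or $M\equiv d_1+d_2-1\pmod3$.

Suppose $d_1\equiv d_2\equiv1\pmod 3$. The stable lattices are indexed by $0\le i\le v_3(M)$, with $w$ having entries $3^i$ and $-3^{-i}M$. If $3\nmid M$, then $M\equiv1-x^2\equiv1$, and the one lattice qualifies. If $3\mid M$, exactly those with $0<i<v_3(M)$ qualify.

In the remaining cases some $d_i$ is a non-square, so there is exactly one stable lattice class. Here $3\mid w$ forces $d_1\equiv d_2\equiv-1$ and $M\equiv0$. So the condition reduces to the congruence on $M$. In every case the count is $n_3$. ∎

*Proof of Theorem B.* Consider triples with $\alpha_i^2=D_i$. Call a triple *primitive* if neither $\alpha_i$ is divisible in $\mathrm{End}(A)$ by a prime other than $\ell$.

Curves $E_i\in\mathrm{Ell}(D_i)$, choices of square roots of $D_i$ in $\mathrm{End}(E_i)$, and a compatible $\pm u$ determine a primitive triple with lifts $z_i\in Z^*(\alpha_i)$. Conversely, by (D1), such lifts of a primitive triple have endomorphism rings exactly $\mathcal O_{D_i}$.

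Since 2 splits in $\mathbb Q(\sqrt{D_i})$, the curves $E_i$ and the pairs $(A,\alpha_i)$ have automorphism group $\{\pm1\}$. This group acts trivially on deformations. So the correspondence is bijective on isomorphism classes. There are four choices of square roots, so Theorem A gives
$$4\,v(\mathrm{Res}(P_{D_1},P_{D_2}))=\sum_{\text{primitive triples}}\left(Z^*(\alpha_1)\cdot Z^*(\alpha_2)-\frac\delta2\right).\tag{8}$$
Here we used that each triple has just one pair of lifts when $\delta=1$.

*Commuting triples.* Here $\alpha_2\in\mathbb Q\alpha_1$. Primitivity and $|D_1|<|D_2|$ force $\alpha_2=\pm\ell^n\alpha_1$ with $n>0$. So $D_2=\ell^{2n}D_1$ and $\delta=0$.

In that case, by (D1), there are $2h(D_1)/e(D_1)$ possible pairs $(A,\alpha_1)$. Each gives two triples. By Case 2 of Theorem A, each triple has intersection number $e(D_1)e(D_2)/e(D_2)=e(D_1)$. The total is $4h(D_1)$, which accounts for $C$.

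*Noncommuting triples.* Here $M=\deg w$ is a positive integer. If $\ell\nmid t$ and $\alpha/t\in\mathrm{End}(A)$, then $Z(\alpha/t)=Z(\alpha)$. Therefore
$$\sum_{t\ge1}\mu(t)Z(\alpha/t)=\begin{cases}Z^*(\alpha)&\text{if no prime other than }\ell\text{ divides }\alpha,\\0&\text{otherwise.}\end{cases}$$

Suppose $\alpha_i/t_i\in\mathrm{End}(A)$ for $i=1,2$. Then $t_i^2\mid D_i$ and $t_1t_2\mid x$, and each $t_i$ is prime to $2s$. Such a rescaling preserves (2) and compatibility in both directions. When $\delta=1$, the $t_i$ are prime to $\ell$, so the same inclusion–exclusion applies to the constant $\delta/2$.

By (D2), $Z(\alpha_1/t_1)\cdot Z(\alpha_2/t_2)-\delta/2$ equals $\nu_\ell$ for the type $(D_1/t_1^2,\,x/t_1t_2,\,D_2/t_2^2)$. Lemma 5.1 now shows that the noncommuting part of (8) is
$$\sum_x\sum_{t_1,t_2}\mu(t_1)\mu(t_2)\cdot2\,v\!\left(F\!\left(\frac{D_1}{t_1^2},\frac x{t_1t_2},\frac{D_2}{t_2^2}\right)\right),$$
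where $x$ runs over both signs. Since $x$ is odd and $F$ is even in $x$, dividing by 4 proves the theorem. ∎

## 6. Two orders in the same field

Let $K=\mathbb Q(\sqrt{D_1})=\mathbb Q(\sqrt{D_2})$, and let $\ell$ be non-split in $K$. Write the quaternion algebra ramified at $\ell$ and $\infty$ as $K\oplus K\mathbf j$, with $\mathbf jy=\bar y\mathbf j$ and $\mathbf j^2=-q$ for a positive rational $q$. Fix any idele $\xi=(\xi_p)_{p\ne\ell}$ with $\mathrm N\xi_p=-q$.

Let $E_i=\mathbb C/\mathfrak a_i$, where $\mathfrak a_i\subset K$ is an invertible $\mathcal O_{D_i}$-ideal with local generators $a_{i,p}$. Put $\rho=\mathrm{covol}(\mathfrak a_1)/\mathrm{covol}(\mathfrak a_2)$. For $\beta,\gamma\in K$, put
$$\beta_p=\beta a_{1,p}/a_{2,p},\qquad\gamma_p=\gamma\xi_p\bar a_{1,p}/a_{2,p}.$$

**Proposition 6.1.** *There is a valuation $v$ above $\ell$, independent of the $\mathfrak a_i$, for which the isomorphisms $\bar E_1\to\bar E_2$ correspond to the elements $u=\beta+\gamma\mathbf j$ satisfying*
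$$\rho(\mathrm N\beta+q\mathrm N\gamma)=1,\qquad\beta_py+\gamma_p\bar y\in\mathcal O_{D_2,p}\ \text{ for all }p\ne\ell,\ y\in\mathcal O_{D_1,p}.\tag{9}$$
*The data in Theorem A are as follows.*

* $M=D_1D_2\,\rho^2q\,\mathrm N(\beta\gamma)/4$.
* *For $p\mid2s'$ and $i\ge0$, we have $w\in p^i\mathrm{End}(T_p\bar E_1)$ if and only if $\beta_p\gamma_p\in2p^i\mathcal O_{K,p}$.*
* *In Case 3 one may take $g=(a_{1,\ell}/a_{2,\ell})u$.*

The other valuations above $\ell$ are obtained from the reciprocity law
$$\varphi(\mathbb C/\mathfrak a)^{(t,K)}=\varphi(\mathbb C/t^{-1}\mathfrak a)$$
for ideles $t$. This follows from Lemma 2.3 and the main theorem of complex multiplication.

*Proof.* Start with any $v$ above $\ell$, and let $E_0=\mathbb C/\mathcal O_K$. The identity of $\mathbb C$ gives quasi-isogenies that identify $T_pE_i$ with $\mathfrak a_{i,p}\subset K_p=V_pE_0$. Identify $\mathrm{End}(\bar E_0)\otimes\mathbb Q$ with $K\oplus K\mathbf j$. Then $\mathbf j$ acts on $K_p$ as $y\mapsto\xi'_p\bar y$, for an idele $\xi'$ of norm $-q$.

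By Hilbert 90, $\xi=\xi't/\bar t$ for an idele $t$ with $t_\ell=1$. Conjugating $v$ by the Artin symbol of $t$ amounts to replacing each $\mathfrak a_i$ by $t^{-1}\mathfrak a_i$. In the formulas for $\beta_p$ and $\gamma_p$, this replaces $\xi'$ by $\xi$. So we may assume $\xi'=\xi$.

The quasi-isogeny $u:\bar E_1\to\bar E_2$ has degree $\rho(\mathrm N\beta+q\mathrm N\gamma)$. A quasi-isogeny of degree 1 between supersingular curves is an isomorphism exactly when it maps $T_p$ into $T_p$ for all $p\ne\ell$. This gives (9).

From $u^{-1}=\rho(\bar\beta-\gamma\mathbf j)$ we compute
$$w=\tfrac12\sqrt{D_1}\sqrt{D_2}\,\rho\,\bar\beta\gamma\,\mathbf j,$$
which gives $M$.

Let $p\mid2s'$, so that $p\nmid \ell D_1D_2$. On $T_p\bar E_1\cong\mathcal O_{K,p}$, the element $w$ acts as a unit times $y\mapsto\frac12\bar\beta_p\gamma_p\bar y$. The elements $\beta_p,\gamma_p$ are integral, and $\mathrm N\beta_p-\mathrm N\gamma_p$ is a unit. So one of them is a unit. Hence $\bar\beta_p\gamma_p$ and $\beta_p\gamma_p$ are divisible by the same powers of $p$.

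Finally, in Case 3 take $\psi$ to be multiplication by $a_{2,\ell}/a_{1,\ell}$. ∎

*Proof of Theorem C.* The prime 2 is excluded by Theorem A. For an odd split $\ell$, the reductions are ordinary. Any $u$ would then have $M=0$, contrary to Case 1 of Theorem A.

For non-split $\ell$ we may take $q=\ell$ if $\ell$ is inert, and $q=1$ if $\ell=|D|$. The idele $\xi$ defines a fractional ideal $\mathfrak x$ of norm 1. Let $\mathfrak P$ be the prime given by Proposition 6.1, and put $c(\mathfrak P)=[\mathfrak x]$. To $u=\beta+\gamma\mathbf j$ attach
$$\mathfrak b=\beta\sqrt D\,\mathfrak a_1\mathfrak a_2^{-1},\qquad\mathfrak c=\gamma\sqrt D\,\mathfrak x\,\bar{\mathfrak a}_1\mathfrak a_2^{-1}.$$
The degree condition becomes $\mathrm N\mathfrak b+q\mathrm N\mathfrak c=|D|$. We have $\mathfrak c\ne0$, since otherwise $\mathfrak b=(\sqrt D)$ and $\mathcal A_1=\mathcal A_2$.

Testing $y=1$ and $y=(1+\sqrt D)/2$ shows that the condition at $p$ in (9) is
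$$\sqrt D\beta_p,\quad\sqrt D\gamma_p,\quad\beta_p+\gamma_p\ \in\ \mathcal O_{K,p}.\tag{10}$$
At $\ell$, the elements $\beta$ and $\gamma\mathbf j$ equal $\frac12(u\pm\sqrt D\,u\sqrt D^{\,-1})$. So their valuations in the division algebra are at least that of $u$. Hence $\mathrm N\mathfrak b/D$ and $q\mathrm N\mathfrak c/D$ are $\ell$-integral. Norms have even valuation at an inert prime, so $\mathfrak b$ and $\mathfrak c$ are integral in both cases.

If $\ell=|D|$, this forces $\mathfrak b=0$ and $\mathfrak c=(\sqrt D)$. There is one pair $\pm u$ when $\mathcal A_1\mathcal A_2=[\mathfrak x]$, and none otherwise. It has $w=0$. The points $z_1,z_2$ are the two roots of an Eisenstein quadratic, so $\lambda(u)=1/2$. Since $\mathrm{ord}_{\mathfrak P}=2v$, the claim follows.

Let $\ell$ be inert. Then $\mathfrak b\ne0$, because $\ell\nmid D$. Each pair of integral ideals with the required classes and norm relation comes from four elements $\pm\beta\pm\gamma\mathbf j$. Only the last condition of (10) at $p=|D|$ remains to be checked. There $\sqrt D\beta_p$ and $\sqrt D\gamma_p$ are units whose norms are congruent modulo $p$. So they agree modulo $\sqrt D$ up to a unique sign, and exactly one pair $\pm u$ qualifies.

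By Proposition 6.1, $M=\ell\,\mathrm N(\mathfrak{bc})/4$, and compatibility is the stated condition on $\mathfrak{bc}$. Since $\ell\nmid\mathrm N\mathfrak b$, we have $\lambda(u)=1+\mathrm{ord}_\ell\,\mathfrak c$. Theorem A now gives the formula for $\mathfrak P$.

The prime of $K$ above $\ell$ is principal, so $\mathrm{Gal}(H/K)$ permutes the primes above it simply transitively. If $\varphi(\mathcal A)^\sigma=\varphi(\mathcal{AC})$ for all $\mathcal A$, the formula holds for $\sigma^{-1}\mathfrak P$ with $c(\sigma^{-1}\mathfrak P)=c(\mathfrak P)\mathcal C^{-2}$. Since $h(D)$ is odd, $c$ is a bijection. ∎
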